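\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Ls}{Ls}
\DeclareMathOperator{\inte}{int}

\title[Equilibria in Large Markets with Bads]{Necessary and Sufficient Conditions for Equilibria in Large Competitive Markets with Bads, Production and Comprehensive Externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

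\begin{document}

\begin{abstract}
We prove that equilibrium exists in measure-theoretic economies with production and comprehensive externalities, with no bound on the consumption of bads, under a condition on the prices at which gains from trade are finite. In atomless economies we then obtain two exact characterizations. Consumption sets guarantee existence if and only if the capacity to absorb bads is integrably sublinear in goods. A preference profile guarantees existence, under all externalities that money can compensate, if and only if its aggregate expenditure functions have open domains. On saturated spaces, existence does not require convex preferences. We also show that the existence theorem of Anderson, Duanmu, Khan and Uyanik needs two corrections. The corrected statement is a special case of ours.
\end{abstract}

\maketitle

\noindent{\it Key Words:} bads, externalities, production, measure space of consumers, existence of equilibrium, expenditure function, saturation

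\section{Introduction}

In the measure-theoretic general equilibrium (MGE) model of \citet{Au66}, monotonic preferences make prices positive, and positive prices keep each consumer's demand proportional to her income. Bads break this link. A consumer who is paid to accept a bad can afford arbitrarily large bundles, and \citet{Ha05} showed that equilibrium may then fail to exist. \citet{ADKU}, henceforth ADKU, respond by placing an integrable bound on the consumption of bads. Their main theorem asserts that this restores existence, with exact market clearing, even when preferences depend on the entire allocation, on production plans and on prices.

A bound of this kind excludes Hara's economy together with every other economy in which the consumption set is the orthant and a bad is present. This paper removes the bound and determines what must take its place. There are five contributions.

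\begin{enumerate}[leftmargin=*]
\item \emph{Existence with unbounded bads:} Equilibrium exists whenever each price that can support an allocation is interior to the set of prices at which aggregate gains from trade are finite (Theorem~\ref{main}). The consumer space is an arbitrary probability space.\footnote{Earlier sufficient conditions with unbounded bads concern exchange economies without externalities; see \citet{In17} and the work surveyed in ADKU. Inoue works with asymptotic cones of upper contour sets, following the no-arbitrage approach of \citet{We87}, and our condition is an aggregate relative of theirs. For externalities see \citet{CT05}, \citet{NZ06}, \citet{Ba08} and \citet{BY24}. These papers rely on monotonicity, on free disposal, or on an integrable bound on consumption.}

\item \emph{The exact condition on consumption sets:} In an atomless economy, the consumption sets guarantee existence if and only if the capacity for bads grows sublinearly with the consumption of goods, in an integrable sense (Theorem~\ref{capacity}).\footnote{This form of growth condition was introduced by \citet{AP65} for a variational problem.}

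\item \emph{The exact condition on preferences:} Fix a profile of convex preferences on an atomless space, and suppose that its aggregate expenditure functions all have open domains. Then equilibrium exists for all admissible endowments and technologies, and all externalities that an integrable amount of money can compensate. If one domain is not open, then arbitrarily small externalities destroy existence for some endowments and technology (Theorem~\ref{preference}). Income effects are unrestricted.\footnote{\citet{Ha04} proves existence for an excess demand correspondence whose domain is assumed to be convex and relatively open. Our condition concerns compensated expenditure, and is a version of the continuity of convex sets studied by \citet{GK59}.}

\item \emph{Nonconvex preferences:} On a saturated space, such as an atomless Loeb space, Theorem~\ref{main} holds without convexity, completeness or transitivity.\footnote{\citet{HSWY} characterize existence with nonconvex preferences when externalities act through averages over social types. They allow indivisible goods, which we do not. They assume monotonic preferences in their exchange model and free disposal in their production model.}

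\item \emph{A correction:} Theorem~2 of ADKU is false as stated, for two independent reasons (Examples~\ref{exmono} and~\ref{exprod}). One of them arises in a two-good exchange economy without bads. With both points repaired, their statement follows from Corollary~\ref{cor}.
\end{enumerate}

The proofs use standard analysis only. Section~\ref{sketch} outlines them, and the appendices give the details.

\section{Problematic Assumptions in the Existing Theorem}\label{problem}

Theorem~2 of ADKU concerns a Polish space of consumers. Preferences are convex, transitive and negatively transitive, and vary continuously with the allocation (in the weak topology), with production and with prices. Survival and nonsatiation conditions are imposed. Both hold if consumption sets are $\R^\ell_+$, endowments are strictly positive, inaction is feasible and preferences are strongly monotonic. We discuss the three remaining hypotheses in turn.

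\subsection{The Integrable Bound on Bads}
For some $k\ge0$, ADKU take $X_\omega=X'_\omega\times\R^{\ell-k}_+$, where $X'_\omega\subset\R^k_+$ is integrably bounded. The first $k$ commodities are bads and the others are goods. Thus a consumer cannot enlarge her capacity for garbage by buying land. Nor can her intake be limited by distaste alone.

\subsection{Monotonicity at Each Allocation}
For each good, ADKU require a non-null group whose preferences are strongly monotonic in that good at all nearly attainable consumption-production pairs. The set of such pairs is not compact, so the desire for a good can fade along a sequence of allocations. Their proof that the hyperfinite equilibrium allocation is S-integrable treats the set of preferences strongly monotonic in a given commodity as compact. The utilities $\beta z_1+z_2$ with $\beta\downarrow0$ show that this set is not closed.

\subsection{Convexity of Aggregate Production Alone}
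ADKU assume that each production set $Y_j$ is closed, and that $\bar Y=\sum_jY_j$ is closed and convex with $\bar Y\cap(-\bar Y)=\bar Y\cap\R^\ell_+=\{0\}$. Convexity of the sum is not enough when consumers care which firm produces.

\section{Two Examples of Equilibrium Non-existence}

Both economies below satisfy all hypotheses of Theorem~2 of ADKU, with $k=0$.

\begin{example}\label{exmono}
Let $\Omega=[0,1]$ with Lebesgue measure, $X_\omega=\R^2_+$, $e(\omega)=(1,1)$ and $Y=\{0\}$. When the allocation is $x$, consumer $\omega$ has utility
\[
\beta(x)(2-\omega)z_1+z_2,\qquad\text{where}\quad
\beta(x)=\int_0^1\omega'x_1(\omega')\,d\omega'+\Big|1-\int_0^1x_1(\omega')\,d\omega'\Big|.
\]
The function $\beta$ is weakly continuous and strictly positive on all of $L^1(\Omega,\R^2_+)$. So preferences are always linear and strongly monotonic.

Suppose there is an equilibrium with allocation $x$. Its price is proportional to $(q,1)$ for some $q>0$. Since both goods are consumed, there is $t\in(0,1)$ with $q=\beta(x)(2-t)$ such that consumers below $t$ buy only the first good and consumers above $t$ buy only the second. Market clearing gives $x_1=(1+q)/q=1/t$ on $[0,t)$, and hence $\beta(x)=t/2$. Then $q=t(1-t/2)<t=q/(1+q)<q$, a contradiction.
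\end{example}

\begin{example}\label{exprod}
One consumer, with $X=\R^2_+$ and $e=(3,3)$, owns two firms. Let $d=(1,-1)$, let $Y_1=\{0,d\}$, and let $Y_2$ be the segment $[0,d]$, so that $\bar Y=[0,2d]$. Her utility is $\alpha z_1+z_2$, where $\alpha=2$ if $y_1=0$ and $\alpha=1/2$ if $y_1=d$. Attainable bundles are interior, so an equilibrium price $p$ is a positive multiple of $(\alpha,1)$. If $y_1=0$ then $p\cdot d>0$, and if $y_1=d$ then $p\cdot d<0$. In neither case does firm~1 maximize profit.
\end{example}

\section{The MGE Production Model}

There are $\ell\ge2$ commodities. We write $|z|=\sum_i|z_i|$, $\one=(1,\dots,1)$, and $\iota_i$ for the $i$-th unit vector. Commodity $\ell$ is called \emph{money}, and $\iota=\iota_\ell$. Prices lie in $\Delta=\{p\in\R^\ell:|p|=1\}$ and may be negative. The model is that of ADKU, except that preferences need only be defined at attainable states.

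\begin{definition}
An \emph{economy} consists of:
\begin{enumerate}[(i),leftmargin=*]
\item a complete probability space $(\Omega,\mathcal B,\mu)$ of consumers, and a measurable correspondence of nonempty closed convex consumption sets $X_\omega\subset\R^\ell_+$;
\item an endowment $e\in L^1_+=L^1(\Omega,\R^\ell_+)$, with mean $\bar e=\int e$;
\item finitely many nonempty production sets $Y_j\subset\R^\ell$, with $Y=\prod_jY_j$, and shares $\theta_{\omega j}\ge0$ with $\int\theta_{\omega j}\,d\mu=1$;
\item for each $\omega$ and each \emph{state} $s=(x,y,p)\in S=\cO\times\Delta$, an irreflexive relation $\succ_{\omega,s}$ that is relatively open in $X_\omega\times X_\omega$. Here
\[
\cO=\Big\{(x,y)\in L^1_+\times Y:\int x=\bar e+\sum\nolimits_jy_j\Big\}.
\]
\end{enumerate}
An \emph{allocation} is an integrable selection of $X$. It need not be attainable.
\end{definition}

We give $L^1_+$ the weak topology. As in \citet{Hi74}, we identify $\succ_{\omega,s}$ with the closed set $P_\omega(s)=\{(a,b)\in X_\omega^2:a\not\succ_{\omega,s}b\}$. Closed sets carry the topology of closed convergence, which is compact and has a metric $\varrho$.

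\begin{definition}
An \emph{equilibrium} is a state $s=(x,y,p)$ such that each $y_j$ maximizes $p\cdot y_j$ on $Y_j$ and, for almost all $\omega$, $x(\omega)$ is a $\succ_{\omega,s}$-maximal element of
\[
\Big\{z\in X_\omega:p\cdot z\le p\cdot e(\omega)+\sum\nolimits_j\theta_{\omega j}\,p\cdot y_j\Big\}.
\]
\end{definition}

Markets clear exactly, because $(x,y)\in\cO$.

\section{Main Results and Examples}

Example~\ref{exmono} shows that desirability must be uniform across states.\footnote{\citet{HSWY} impose a uniformity condition of a similar kind, in which the exceptional consumers may vary with the state.}

\begin{definition}
Let $a,b\in X_\omega$. Consumer $\omega$ \emph{surely prefers} $a$ to $b$, written $a\rhd_\omega b$, if there is $\epsilon>0$ such that $a'\succ_{\omega,s}b'$ for all $s\in S$ and all $a',b'\in X_\omega$ within $\epsilon$ of $a,b$ respectively. She \emph{surely desires} commodity $i$ if for each $z\in X_\omega$ there is $r>0$ with $z+r\iota_i\rhd_\omega z$.
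\end{definition}

\begin{remark}\label{compact}
Suppose $X_\omega+\R_+\iota_i\subset X_\omega$, and $P_\omega(S)$ lies in a compact set of preferences that are strongly monotonic in commodity $i$. Then $\omega$ surely desires $i$. Otherwise, for some $z$, there are states $s_n$ and pairs $(a_n,b_n)\in P_\omega(s_n)$ tending to $(z+\iota_i,z)$, and no limit point of $P_\omega(s_n)$ is strongly monotonic in $i$. Under Assumptions~\ref{apref} and~\ref{aprod} below, strong monotonicity therefore suffices if preferences depend only on production, prices and mean consumption.
\end{remark}

The space $\Omega$ is \emph{saturated} if $L^1(A)$ is nonseparable for every $A$ of positive measure. Atomless Loeb spaces are saturated \citep{HK84}.

\begin{assumption}\label{apref}
$P_\omega(s)$ is measurable in $\omega$ and sequentially continuous in $s$, and one of the following holds.
\begin{itemize}[leftmargin=2.5em]
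\item[(C)] Each $\succ_{\omega,s}$ is asymmetric and negatively transitive, and the sets $\{a:a\succ_{\omega,s}b\}$ are convex. If $s=(x,y,p)\in S$ and $x$ is an allocation, then for almost all $\omega$ some $a$ satisfies $a\succ_{\omega,s}x(\omega)$.
\item[(N)] $\Omega$ is saturated, and each $\succ_{\omega,s}$ is acyclic and locally nonsatiated.
\end{itemize}
\end{assumption}

\begin{assumption}\label{aprod}
Each $Y_j$ is closed and convex, and $\hat Y=\{y\in Y:\bar e+\sum_jy_j\ge0\}$ is nonempty and bounded.
\end{assumption}

\begin{assumption}\label{asurv}
For almost all $\omega$, we have $X_\omega+\R_+\iota\subset X_\omega$, and $e(\omega)-r\iota\in X_\omega-\sum_j\theta_{\omega j}Y_j$ for some $r>0$. There is a set $\Omega_0$ of positive measure whose members surely desire money and satisfy $e(\omega)\in\inte(X_\omega-\sum_j\theta_{\omega j}Y_j)$.
\end{assumption}

An economy satisfying Assumptions~\ref{apref}--\ref{asurv} is called \emph{admissible}. Admissibility places no limit on bads, and Hara's economy is admissible. By Assumption~\ref{asurv} and measurable selection, there is a measurable $y^0:\Omega\to Y$ with
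\[
x^0(\omega):=e(\omega)+\sum\nolimits_j\theta_{\omega j}\,y^0_j(\omega)\in X_\omega\quad\text{a.e.}
\]
We fix any such choice and call $x^0$ \emph{autarky}. In the examples and constructions below, $x^0=e$.

\subsection{Equilibrium with Unbounded Consumption of Bads}

\begin{definition}
A bundle $z\in X_\omega$ is \emph{acceptable} to $\omega$ if $x^0(\omega)\not\succ_{\omega,s}z$ for some $s\in S$. The \emph{finite-surplus cone} $\Pi$ is the set of $p\in\R^\ell$ for which there is an integrable $\psi$ such that, for almost all $\omega$,
\[
p\cdot z\ge-\psi(\omega)\quad\text{for every $z$ acceptable to $\omega$.}
\]
A price $p\in\R^\ell$ is \emph{viable} if some $y\in\hat Y$ maximizes every firm's profit at $p$, and there is an allocation $x$ such that, for almost all $\omega$,
\[
a\rhd_\omega x(\omega)\ \Longrightarrow\ p\cdot a>p\cdot x(\omega).
\]
\end{definition}

The set $\Pi$ is a convex cone containing $\R^\ell_+$. It consists of the prices at which the population would pay only a finite amount for the right to trade. Viable prices have $p_\ell>0$, by Assumption~\ref{asurv}.

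\begin{theorem}\label{main}
An admissible economy has an equilibrium if every viable price lies in the interior of $\Pi$.
\end{theorem}

Theorem~\ref{main} does not classify commodities. Suppose now that the first $k<\ell$ commodities are called bads and the rest goods. We say that sets $R_\omega\subset\R^\ell_+$ are \emph{integrably sublinear} if for every $\epsilon>0$ there is an integrable $\psi_\epsilon$ such that, for almost all $\omega$,
\begin{equation}\label{sub}
\sum_{i\le k}z_i\le\psi_\epsilon(\omega)+\epsilon\sum_{i>k}z_i\qquad\text{for all }z\in R_\omega.
\end{equation}

\begin{corollary}\label{cor}
An admissible economy has an equilibrium if each good is surely desired by a set of consumers of positive measure, and the sets of acceptable bundles are integrably sublinear.
\end{corollary}

\begin{proof}
Viable prices lie in the open set $G=\{p:p_i>0\text{ for all }i>k\}$. For $p\in G$, inequality \eqref{sub} with $\epsilon=\min_{i>k}p_i/|p|$ gives $p\cdot z\ge-|p|\psi_\epsilon(\omega)$ for acceptable $z$. Hence $G\subset\Pi$.
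\end{proof}

\begin{remark}
Repair Theorem~2 of ADKU by requiring that each $Y_j$ be convex and that the group attached to each good surely desire it. The result is a special case of Corollary~\ref{cor}, applied on the completion of their consumer space.
\begin{enumerate}[leftmargin=*]
\item Their conditions on preferences give Assumption~\ref{apref}(C).
\item Their survival assumption gives Assumption~\ref{asurv}. Its distinguished commodity is unbounded, so it is a good and serves as money.
\item We have $\hat Y\ne\emptyset$ because $0\in\bar Y$. If $(d_j)$ is a recession direction of $\hat Y$, then every partial sum of the $d_j$ lies in $\bar Y$, and $\sum_jd_j\ge0$. So $\sum_jd_j=0$, and each $d_j$ lies in $\bar Y\cap(-\bar Y)=\{0\}$. This gives Assumption~\ref{aprod}.
\item Their bound on bads is \eqref{sub} with $\epsilon=0$, imposed on all of $X_\omega$.
\end{enumerate}
Besides the bound, we dispense with the Polish consumer space, the product form of $X_\omega$, irreversibility, and nonsatiation that is uniform in prices.
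\end{remark}

\subsection{The Exact Condition on Consumption Sets}

\begin{theorem}\label{capacity}
Let $\Omega$ be atomless and $k<\ell$. Fix consumption sets $X_\omega$ that have nonempty interior, admit an allocation, and satisfy $X_\omega+\R_+\iota_i\subset X_\omega$ for $i>k$. The following are equivalent.
\begin{enumerate}[(a),leftmargin=*]
\item The sets $X_\omega$ are integrably sublinear.
\item Equilibrium exists in every admissible economy with these consumption sets in which each good is surely desired by a set of consumers of positive measure.
\item Equilibrium exists in every admissible economy with these consumption sets in which utilities are concave, strictly increasing in all goods, and free of externalities.
\end{enumerate}
\end{theorem}

For instance, if $z_2$ units of land hold $1+z_2^{\gamma}$ units of garbage, with $0<\gamma\le1$, then existence is guaranteed exactly when $\gamma<1$.

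\subsection{The Exact Condition on Preferences}

Fix consumption sets with $X_\omega+\R_+\iota\subset X_\omega$. A \emph{profile} is a jointly measurable family of functions $u_\omega:X_\omega\to\R$ that are continuous, quasi-concave and strictly increasing in money. For an allocation $x$, put
\[
U_\omega(x)=\{z\in X_\omega:u_\omega(z)\ge u_\omega(x(\omega))\},\qquad
\Pi(x)=\Big\{p:p_\ell>0,\ \int\inf_{z\in U_\omega(x)}p\cdot z\;d\mu>-\infty\Big\}.
\]
Thus $\Pi(x)$ is the domain of the aggregate expenditure function at the utility levels of $x$.

\begin{definition}\label{comp}
An admissible economy with these consumption sets is a \emph{compensable perturbation} of $u$ if the following holds, possibly after a continuous strictly increasing transformation of each $u_\omega$. There are utility functions $v_\omega(\cdot,s)$ representing $\succ_{\omega,s}$, an integrable $\tau\ge0$ and an allocation $\underline x$ such that, for almost all $\omega$, all $s$ and all $z$,
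\[
v_\omega(z,s)\le u_\omega(z+\tau(\omega)\iota),\qquad
u_\omega(z)\le v_\omega(z+\tau(\omega)\iota,s),\qquad
v_\omega(x^0(\omega),s)\ge u_\omega(\underline x(\omega)).
\]
We call $\int\tau$ the \emph{size} of the perturbation.
\end{definition}

The first two inequalities say that the externality is worth at most $\tau(\omega)$ units of money to consumer $\omega$. The third says that it cannot make autarky worse than every allocation. Endowments, shares and technologies are arbitrary. An admissible economy with utilities $u$ and no externalities is a perturbation of size zero.

\begin{theorem}\label{preference}
Let $\Omega$ be atomless. Fix consumption sets $X_\omega=X'_\omega\times\R_+$ that have nonempty interior and admit an allocation, and fix a profile $u$. The following are equivalent.
\begin{enumerate}[(a),leftmargin=*]
\item $\Pi(x)$ is open for every allocation $x$.
\item Every compensable perturbation of $u$ has an equilibrium.
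\item For some $\epsilon>0$, every compensable perturbation of $u$ of size less than $\epsilon$ has an equilibrium.
\end{enumerate}
\end{theorem}

\begin{example}
Let $\Omega=(0,1)$, $X_\omega=\R^2_+$ and $u_\omega(z)=z_2-\alpha(\omega)z_1^2$, with $\alpha>0$ measurable. Bundles in $U_\omega(x)$ satisfy $z_2\ge\alpha((z_1-x_1)^+)^2$, and for $t>0$ the bundle $(t/(2\alpha),\,x_2+t^2/(4\alpha))$ lies in $U_\omega(x)$. Hence
\[
-tx_1-\frac{t^2}{4\alpha}\ \le\ \inf_{z\in U_\omega(x)}(z_2-tz_1)\ \le\ x_2-\frac{t^2}{4\alpha}.
\]
So $\Pi(x)=\{p_2>0\}$ if $1/\alpha$ is integrable, and $\Pi(x)=\{p_1\ge0,\ p_2>0\}$ otherwise. Existence under all compensable perturbations therefore holds if and only if $\int1/\alpha<\infty$. Among the profiles $\alpha(\omega)=\omega^\gamma$, it holds for every $\gamma<1$, and Hara's example $\gamma=1$ is the first failure.
\end{example}

\begin{example}
Theorems~\ref{main} and~\ref{preference} also apply where \eqref{sub} fails. Let $\Omega=(0,1)$ and $X_\omega=\R^2_+$.
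\begin{enumerate}[leftmargin=*]
\item For $u_\omega(z)=z_2-z_1+\log(1+z_1)$, the marginal disutility of the bad is bounded. The set $\Pi(x)=\{p_2>0,\ p_1>-p_2\}$ is open, so Theorem~\ref{preference} applies.
\item Let $e=(1,1)$, and let utility be $z_2-\alpha(\omega,s)z_1$, where $\alpha$ is measurable in $\omega$, continuous in $s$, and takes values in $[2,3]$. Let one firm abate the bad at unit cost, so that $Y=\R_+(-1,-1)$. Then $(-2,1)\in\Pi$, while viable prices satisfy $p_1\ge-p_2$. Theorem~\ref{main} applies.
\end{enumerate}
\end{example}

\section{Sketch of Proofs}\label{sketch}

\begin{enumerate}[leftmargin=*]
\item In Appendix~\ref{A} we truncate consumption and production, convexify demand, and find a fixed point in the weak topology. The scheme is familiar; compare \citet{CT05} and \citet{Ba08}. Prices range over a half ball, and budgets are relaxed as in \citet{Be76}. The half ball retracts onto a part of $\Delta$, which takes care of price-dependent preferences.
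\item In Appendix~\ref{B} we remove the truncation. At first the allocations are not known to converge, so neither are the preferences. Sure preference does not depend on the state, and this lets us show that the limit price is viable. It is then interior to $\Pi$, which yields an integrable bound on demand and hence a weak limit.
\item In case (N), preferences on a weakly compact set of allocations are held fixed by countably many linear constraints. Saturation lets us meet these constraints without convexification. We use the extreme point method of \citet{Li66} and \citet{KR68}; see \citet{Po08} and \citet{SY08} for convexity results on saturated spaces.
\item In Appendix~\ref{C} we show that if all the cones $\Pi(x)$ are open, then they coincide. The aggregate analogue of the uniformity assumed by \citet{We87} is thus automatic, and Theorem~\ref{main} applies.
\item For the converses, a boundary price yields infinitely many disjoint groups, each willing to absorb more than the total supply of non-money commodities at almost that price. A linear technology confines prices to a half-line, along which we make excess demand skip zero.
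\end{enumerate}

\section{Concluding Remarks}

Our assumptions do not require $0\in Y_j$. Theorem~\ref{main} can therefore be applied to production sets translated by emission quotas, which is how ADKU obtain quota equilibria.

Theorems~\ref{capacity} and~\ref{preference} characterize existence throughout a class of economies. An individual economy may have an equilibrium although the condition of Theorem~\ref{main} fails. The externalities in Theorem~\ref{preference}(c) can be arbitrarily small, but they cannot be omitted. For $u_\omega(z)=z_2-\exp(-z_1)$ on $\R^2_+$, the cone $\Pi(x)=\{p_1\ge0,\ p_2>0\}$ is not open, yet Corollary~\ref{cor} with $k=0$ gives an equilibrium in every admissible economy with these utilities. We do not characterize the profiles that guarantee existence only in the complete absence of externalities.

\appendix

\section{Approximate Equilibria for Truncated Economies}\label{A}

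Since $\mu$ is complete, the measurable selection and projection theorems apply, and we use them freely. By the Eberlein--\v Smulian theorem, closedness and continuity on a weakly compact subset of a Banach space can be checked with sequences. We write $\Ls F_n$ for the set of cluster points of sequences $z_n\in F_n$.

In Appendices~\ref{A} and~\ref{B} we fix an admissible economy and a point $\tilde y\in\hat Y$. Continuity of $P_\omega$ gives
\begin{equation}\label{open}
a\succ_{\omega,s}b,\quad s_n\to s,\quad X_\omega\ni b_n\to b
\quad\Longrightarrow\quad a\succ_{\omega,s_n}b_n\ \text{ for large }n.
\end{equation}
In case (C), the weak upper contour sets $\{a:b\not\succ a\}$ are convex. Indeed, if $a$ and $a'$ lie in such a set and $b\succ a''$ for some $a''\in[a,a']$, then $a,a'\succ a''$ by negative transitivity, and so $a''\succ a''$.

\begin{lemma}\label{mazur}
Let $\Psi$ be integrable and $F_n(\omega)\subset\{z:|z|\le\Psi(\omega)\}$. If $x_n(\omega)\in\co F_n(\omega)$ a.e.\ and $x_n\to x$ weakly, then $x(\omega)\in\co\Ls F_n(\omega)$ a.e.
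\end{lemma}

\begin{proof}
By Mazur's theorem, there are $x'_n\in\co\{x_i:i\ge n\}$ with $x'_n\to x$ a.e. For each $\epsilon>0$, the sets $F_n(\omega)$ eventually lie in the $\epsilon$-neighborhood of the compact set $\co\Ls F_n(\omega)$. That neighborhood is convex, so it eventually contains $x'_n(\omega)$.
\end{proof}

\begin{lemma}\label{bounded}
For each $c\in\R$, the set $Y(c)=\{y\in Y:\sum_jy_j\ge-c\one\}$ is bounded. Moreover, $x^0$ is integrable.
\end{lemma}

\begin{proof}
If $Y(c)$ is nonempty, it is closed and convex and has the same recession cone as $\hat Y$. So it is bounded. Let $A_n=\{\omega:|y^0(\omega)|\le n\}$, and put
\[
y^n_j=\int_{A_n}\theta_{\omega j}\,y^0_j(\omega)\,d\mu+\int_{\Omega\setminus A_n}\theta_{\omega j}\,\tilde y_j\,d\mu\ \in Y_j.
\]
Then $\sum_jy^n_j$ is within $|\bar e|+|\tilde y|$ of $\int_{A_n}x^0\ge0$. Hence all $y^n$ lie in one set $Y(c)$, and so $\int_{A_n}x^0$ is bounded. Monotone convergence finishes the proof.
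\end{proof}

Let $Q=\{p:|p|\le1,\ p_\ell\ge0\}$. To each $\xi=(x,y,p)\in L^1_+\times Y\times Q$ we attach a state $s(\xi)=(\hat x,\hat y,\hat p)$. Let $\hat p=p+(1-|p|)\iota$, let $\hat y$ be the Euclidean projection of $y$ on $\hat Y$, and let $b=\bar e+\sum_j\hat y_j\ge0$. For each commodity $i$, put
\[
\hat x_i=x_i+b_i-\int x_i\ \text{ if }\int x_i\le b_i,\qquad
\hat x_i=\frac{b_i}{\int x_i}\,x_i\ \text{ otherwise.}
\]
The map $\xi\mapsto s(\xi)\in S$ is sequentially continuous. (At points where $b_i=0$, use $\|\hat x_i\|_1=b_i$.) If $(x,y)\in\cO$, then $(\hat x,\hat y)=(x,y)$.

For integers $n>|\tilde y|$, define
\begin{gather*}
r_n=|x^0|+n,\qquad X^n_\omega=\{z\in X_\omega:|z|\le r_n(\omega)\},\qquad Y^n_j=\{y_j\in Y_j:|y_j|\le n\},\\
\pi^n_j(p)=\max_{y_j\in Y^n_j}p\cdot y_j,\qquad
w^n_\omega(p)=1-|p|+\max\Big\{p\cdot x^0(\omega),\ p\cdot e(\omega)+\sum\nolimits_j\theta_{\omega j}\pi^n_j(p)\Big\}.
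\end{gather*}
The set $K_n=\{x\in L^1_+:|x|\le r_n\}\times\prod_jY^n_j\times Q$ is convex and weakly compact. For $\xi=(x,y,p)\in K_n$, write $\succ$ for $\succ_{\omega,s(\xi)}$ and $w$ for $w^n_\omega(p)$. Let $D^n_\omega(\xi)$ be the set of $z\in X^n_\omega$ such that:
\begin{enumerate}[(D1),leftmargin=3em]
\item $p\cdot z\le w$ and $x^0(\omega)\not\succ z$;
\item if $a\in X^n_\omega$ and $a\succ z$, then $p\cdot a\ge w$;
\item if $a\succ z$ for some $a\in X^n_\omega$, then $p\cdot z=w$ or $|z|=r_n(\omega)$.
\end{enumerate}

\begin{lemma}\label{fixed}
There are numbers $\epsilon_n\to0$ and points $\xi_n=(x_n,y_n,p_n)\in K_n$ such that $x_n(\omega)\in\co D^n_\omega(\xi_n)$ a.e., $p_n\cdot y_{nj}=\pi^n_j(p_n)$ for all $j$, and the excess demand $\zeta_n=\int x_n-\bar e-\sum_jy_{nj}$ satisfies
\begin{equation}\label{excess}
0\le p_n\cdot\zeta_n=\max_{q\in Q}q\cdot\zeta_n\le\epsilon_n.
\end{equation}
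\end{lemma}

\begin{proof}
We first show that $D^n_\omega(\xi)\ne\emptyset$. The set $\{z\in X^n_\omega:p\cdot z\le w\}$ is compact and contains $x^0(\omega)$. As $\succ$ is open and acyclic, this set has a maximal element $z$, and every maximal element satisfies (D1) and (D2). In case (N), local nonsatiation gives (D3). In case (C), suppose that $p\cdot z<w$ and $a\succ z$ with $a\in X^n_\omega$. Then $p\cdot a>w$. The point of $[z,a]$ that costs $w$ is weakly preferred to $z$, so it is also maximal, and it satisfies (D3).

By \eqref{open}, $D^n_\omega(\cdot)$ has a sequentially closed graph. By openness, (D2) and (D3) need only be tested on a countable family of measurable selections that is dense in $X^n_\omega$. So $\omega\mapsto D^n_\omega(\xi)$ has a measurable graph.

Assign to $\xi=(x,y,p)$ the set of $(x',y',p')\in K_n$ such that $x'(\omega)\in\co D^n_\omega(\xi)$ a.e., $p\cdot y'_j=\pi^n_j(p)$ for all $j$, and $p'$ maximizes $q\cdot(\int x-\bar e-\sum_jy_j)$ over $q\in Q$. This correspondence has nonempty convex values, and its graph is closed by Lemma~\ref{mazur}. The Kakutani--Fan--Glicksberg theorem gives a fixed point $\xi_n$.

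If $|y^0(\omega)|\le n$, the maximum in $w^n_\omega$ equals its second entry. In any case it exceeds that entry by at most $g(\omega)=|x^0(\omega)|+|e(\omega)|+\sum_j\theta_{\omega j}|\tilde y_j|$. Let $\epsilon_n=\int_{\{|y^0|>n\}}g$. Integrating the budget constraints gives $p_n\cdot\zeta_n\le1-|p_n|+\epsilon_n$. Since $0\in Q$, we have $p_n\cdot\zeta_n\ge0$. If $p_n\cdot\zeta_n>0$, maximality forces $|p_n|=1$. This proves \eqref{excess}.
\end{proof}

\section{Equilibrium Existence for Admissible Economies}\label{B}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\xi_n$ from Lemma~\ref{fixed}, and write $s_n=s(\xi_n)$ and $D^n_\omega=D^n_\omega(\xi_n)$.

\emph{Step 1: Prices and production converge.} Testing \eqref{excess} with $q=\iota$, and with $q=\pm\iota_i$ for $i<\ell$, gives $\zeta_n\le\epsilon_n\one$ and $|\zeta_{ni}|\le\epsilon_n$ for $i<\ell$. Thus
\[
0\le\int x_n\le\bar e+\sum\nolimits_jy_{nj}+\epsilon_n\one.
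\]
By Lemma~\ref{bounded}, $(y_n)$ is bounded, and then so is $(\int x_n)$. Along a subsequence, $y_n\to y\in\hat Y$ and $p_n\to p\in Q$. Every point of $Y_j$ eventually lies in $Y^n_j$, so $y_j$ maximizes profit on $Y_j$ at $p$. Consequently
\[
w^n_\omega(p_n)\ \to\ w_\omega:=1-|p|+p\cdot e(\omega)+\sum\nolimits_j\theta_{\omega j}\,p\cdot y_j.
\]
Since $(y_n)$ is bounded, there is an integrable $\bar w$ with $w^n_\omega(p_n)\le\bar w(\omega)$ for all $n$.

\emph{Step 2: The price $p$ is viable.} Call $c\in X_\omega$ a \emph{cheaper point} if $p\cdot c<w_\omega$. We claim that if $\omega$ has a cheaper point $c$, then
\begin{equation}\label{sure}
z\in\Ls D^n_\omega\ \text{ and }\ a\rhd_\omega z\quad\Longrightarrow\quad p\cdot a>w_\omega\ge p\cdot z.
\end{equation}
The last inequality follows from (D1). Suppose $p\cdot a\le w_\omega$. For small $\lambda>0$, the bundle $a'=(1-\lambda)a+\lambda c$ satisfies $a'\rhd_\omega z$ and $p\cdot a'<w_\omega$. Take $z_n\in D^n_\omega$ tending to $z$ along a subsequence. Eventually $a'\in X^n_\omega$, $a'\succ_{\omega,s_n}z_n$ and $p_n\cdot a'<w^n_\omega(p_n)$. This contradicts (D2), and proves the claim.

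The function $\rho=\liminf_n|x_n|$ is integrable by Fatou's lemma. As $|\cdot|$ is linear on $\R^\ell_+$, the set $D^n_\omega$ contains a point of norm at most $|x_n(\omega)|$. So $\Ls D^n_\omega$ contains a point of norm at most $\rho(\omega)$ a.e., and it has an integrable selection $x^*$.

Each $\omega\in\Omega_0$ has a cheaper point. If $p=0$, this holds because $w_\omega=1$. Otherwise take a small $d$ with $p\cdot d<0$, and write $e(\omega)+d=c-\sum_j\theta_{\omega j}y'_j$ with $c\in X_\omega$ and $y'\in Y$. Profit maximization gives $p\cdot c<w_\omega$. Since money is surely desired on $\Omega_0$, \eqref{sure} at $z=x^*(\omega)$ yields $p_\ell>0$. Taking $d=-r\iota$ as in Assumption~\ref{asurv}, we now see that almost every consumer has a cheaper point. By \eqref{sure}, $p$ is viable, with allocation $x^*$.

\emph{Step 3: Allocations converge.} By hypothesis, $p-2\epsilon\one\in\Pi$ for some $\epsilon>0$. Let $\psi$ be the corresponding bound. Discarding finitely many $n$, we may assume $p_n\ge p-\epsilon\one$. Every $z\in D^n_\omega$ is acceptable by (D1), so
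\[
\bar w(\omega)\ge p_n\cdot z\ge(p-2\epsilon\one)\cdot z+\epsilon|z|\ge\epsilon|z|-\psi(\omega).
\]
Hence all $D^n_\omega$ are bounded by the integrable function $\Psi=(\bar w+\psi)/\epsilon$. Pass to a further subsequence with $x_n\to x$ weakly, and let $D_\omega=\Ls D^n_\omega$ along it. This is a measurable correspondence with compact values, and $x(\omega)\in\co D_\omega$ a.e.\ by Lemma~\ref{mazur}.

We know that $\zeta_{ni}\to0$ for $i<\ell$, that $p_n\cdot\zeta_n\to0$, and that $p_\ell>0$. So $\zeta_n\to0$. Therefore $(x,y)\in\cO$ and $s_n\to s=(x,y,\hat p)$.

\emph{Step 4: Points of $D_\omega$ are optimal.} Let $z\in D_\omega$, so that $p\cdot z\le w_\omega$. Suppose $a\succ_{\omega,s}z$. For large $n$ we have $r_n(\omega)>\max\{\Psi(\omega),|a|\}$. So \eqref{open}, (D2) and (D3) give $p\cdot a\ge w_\omega=p\cdot z$. The same holds after moving $a$ slightly toward a cheaper point. Hence, for almost all $\omega$,
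\begin{equation}\label{opt}
z\in D_\omega\ \text{ and }\ a\succ_{\omega,s}z\quad\Longrightarrow\quad p\cdot a>w_\omega=p\cdot z.
\end{equation}

\emph{Step 5: Budgets bind and $|p|=1$.} In case (N), no bundle is a satiation point, so $p\cdot x(\omega)=w_\omega$ a.e.\ by \eqref{opt}. In case (C), the maximal elements of $\{z\in X_\omega:p\cdot z\le w_\omega\}$ form a convex set. This set contains $D_\omega$, and hence $x(\omega)$. If $p\cdot x(\omega)<w_\omega$, then some $z\in D_\omega$ costs less than $w_\omega$, and $z$ is a satiation point by \eqref{opt}. As $x(\omega)$ is indifferent to $z$, it is a satiation point too. By (C), this happens only on a null set.

In both cases we may integrate $p\cdot x(\omega)=w_\omega$. Since $(x,y)\in\cO$, we get $|p|=1$. Thus $s=(x,y,p)$, and $w_\omega$ is the true income. In case (C), $s$ is an equilibrium.

\emph{Step 6: Case (N).} Let $W$ be the set of selections $x'$ of $\co D_\omega$ with $\int x'=\int x$. It is convex and weakly compact. By dominated convergence,
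\[
F(x')=\int\varrho\big(P_\omega(x',y,p),P_\omega(s)\big)\,d\mu
\]
is sequentially continuous on $W$, hence continuous. Each set $\{F<1/n\}$ contains a basic weak neighborhood of $x$ in $W$. So there are countably many $g_i\in L^\infty(\Omega,\R^\ell)$ such that $F=0$ on
\[
W_0=\Big\{x'\in W:\int g_i\cdot(x'-x)=0\text{ for all }i\Big\}.
\]
By the Krein--Milman theorem, $W_0$ has an extreme point $x'$.

Suppose that $x'(\omega)\notin D_\omega$ on a set $A$ of positive measure. There $x'(\omega)$ is not an extreme point of $\co D_\omega$, so we can select $d(\omega)\ne0$ with $x'(\omega)\pm d(\omega)\in\co D_\omega$. The functions $g_i\cdot d$ and $d_1,\dots,d_\ell$ span a separable subspace of the nonseparable space $L^1(A)$. By the Hahn--Banach theorem, they are annihilated by some nonzero $\phi\in L^\infty(A)$ with $|\phi|\le1$. Extend $\phi d$ by zero outside $A$. Then $x'\pm\phi d\in W_0$, a contradiction.

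So $x'(\omega)\in D_\omega$ a.e. Since $F(x')=0$, preferences at $(x',y,p)$ agree a.e.\ with those at $s$. By \eqref{opt}, $(x',y,p)$ is an equilibrium.
\end{proof}

\section{The Two Characterizations}\label{C}

In this appendix $\Omega$ is atomless, and we often suppress $\omega$. Write
\[
m(z)=\sum_{i<\ell}z_i,\qquad p^t=p-t(\one-\iota),\qquad\text{so that}\quad p^t\cdot z=p\cdot z-t\,m(z).
\]
The set $\Pi(x)$ is closed under positive scaling and under raising coordinates. So $p$ is interior to $\Pi(x)$ if and only if $p^t\in\Pi(x)$ for some $t>0$.

\begin{lemma}\label{hump}
For $n\ge1$, let $\phi_n:\Omega\to[0,\infty]$ be measurable with $\int\phi_n=\infty$, and let $\alpha_n,\delta_n>0$. There are disjoint sets $A_n$ and a measurable real function $c$ such that $\mu(A_n)\le\delta_n$, $0<c<\phi_n$ on $A_n$, and $\int_{A_n}c=\alpha_n$.
\end{lemma}

\begin{proof}
Since $\Omega$ splits into finitely many sets of arbitrarily small measure, $\phi_n$ has infinite integral on sets of arbitrarily small measure. Choose inductively sets $C_n\subset\{\phi_n>0\}$ and numbers $N_n>0$ such that $\mu(C_n)\le\delta_n$, $N_i\,\mu(C_n)\le2^{-n}$ for $i<n$, and $c_n=\min\{\phi_n/2,N_n\}$ has integral at least $\alpha_n+1$ on $C_n$. Then $c_n$ has integral at least $\alpha_n$ on $C_n\setminus\bigcup_{i>n}C_i$. Let $A_n$ be a subset of this set on which the integral equals $\alpha_n$, and let $c=c_n$ there.
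\end{proof}

\subsection{Sufficiency}

In Theorem~\ref{capacity}, (a) implies (b) by Corollary~\ref{cor}, and (b) implies (c) by Remark~\ref{compact}. In Theorem~\ref{preference}, (b) clearly implies (c). To pass from (a) to (b) there, we need the following fact.

\begin{lemma}\label{uniform}
If $\Pi(x)$ is open for every allocation $x$, then $\Pi(x)$ does not depend on $x$.
\end{lemma}

\begin{proof}
Two allocations can both be compared with the pointwise worse of the two. So it suffices to consider $x,x'$ with $u(x)\le u(x')$, in which case $\Pi(x)\subset\Pi(x')$. Suppose that $q\in\Pi(x')\setminus\Pi(x)$, with $q_\ell=1$. The set $\{t:q^{-t}\in\Pi(x)\}$ is an open half-line $(t^*,\infty)$ with $t^*\ge0$. Then $p=q^{-t^*}$ lies in $\Pi(x')\setminus\Pi(x)$, and $p^{-t}\in\Pi(x)$ for all $t>0$. Choose integrable $\gamma_n\ge0$ with
\begin{equation}\label{gamma}
p\cdot z+2^{-n}m(z)\ge-\gamma_n\ \text{ on }U(x),\qquad p\cdot z\ge-\gamma_n\ \text{ on }U(x').
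\end{equation}
Let $\sigma=-\inf_{U(x)}p\cdot z$, so that $\int\sigma=\infty$. Apply Lemma~\ref{hump} to $\phi_n=(\sigma-\gamma_n)^+$, with $\alpha_n=2^{-n}$, and with $\delta_n$ so small that $\int_{A_n}\gamma_n\le2^{-n}$.

For $\omega\in A_n$, let $Z=\{z\in X_\omega:p\cdot z<-\gamma_n-c\}$ and $\lambda=\sup_Zu$. The set $Z$ meets $U(x)$ and misses $U(x')$, so $u(x)\le\lambda\le u(x')$. Select $x''$ measurably on the segment $[x,x']$ with $u(x'')=\lambda$. Outside $\bigcup_nA_n$, let $x''=x'$. Then $x''$ is an allocation.

No point of $Z$ lies in $U(x'')$, since adding a little money to it would give a point of $Z$ with utility above $\lambda$. So $p\cdot z\ge-\gamma_n-c$ on $U(x'')$ for $\omega\in A_n$. Hence $p\in\Pi(x'')$.

Again for $\omega\in A_n$, take $z_i\in Z\cap U(x)$ with $u(z_i)\to\lambda$. By \eqref{gamma}, $m(z_i)>2^nc$ and $p\cdot z_i<p\cdot x'$. The segment $[x',z_i]$ thus contains a point $z'_i$ with
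\[
m(z'_i)=\max\{m(x'),2^nc\},\qquad p\cdot z'_i\le p\cdot x',\qquad u(z'_i)\ge u(z_i),
\]
the last by quasi-concavity. As $p_\ell=1$, the sequence $(z'_i)$ is bounded. Any cluster point $z'$ lies in $U(x'')$ and satisfies $p^t\cdot z'\le p\cdot x'-t2^nc$ for $t>0$. Therefore
\[
\int\inf_{U(x'')}p^t\cdot z\ \le\ \int p\cdot x'-t\sum_n2^n\int_{A_n}c\ =\ -\infty\qquad\text{for all }t>0.
\]
So $\Pi(x'')$ is not open, a contradiction.
\end{proof}

\begin{proof}[Proof that (a) implies (b) in Theorem~\ref{preference}]
Consider a compensable perturbation. If $z$ is acceptable, then for some $s$,
\[
u(z+\tau\iota)\ge v(z,s)\ge v(x^0,s)\ge u(\underline x).
\]
Hence $\Pi$ contains the open set $\Pi(\underline x)$.

Let $p$ be viable with allocation $x$, and put $x'=x+\tau\iota$. Take $z\in U(x')$ and let $a=z+(\tau+1)\iota$. If $a',b'\in X_\omega$ are close enough to $a$ and $x(\omega)$, then $a'-\tau\iota\in X_\omega$ by the product form of $X_\omega$. Moreover, for every $s$,
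\[
v(a',s)\ge u(a'-\tau\iota)>u(b'+\tau\iota)\ge v(b',s),
\]
because $u(z+\iota)>u(x')$. Thus $a\rhd x$, and viability gives $p\cdot z>p\cdot x-(\tau+1)p_\ell$. So $p\in\Pi(x')$. By Lemma~\ref{uniform}, $p\in\Pi(\underline x)\subset\inte\Pi$, and Theorem~\ref{main} applies.
\end{proof}

\subsection{Endowments and Technology for the Converses}\label{data}

Both converses start from the same data. Let the sets $X_\omega$ have nonempty interior, let $u$ be a profile, and let $x$ be an allocation. Suppose that
\begin{equation}\label{boundary}
p_\ell=1\qquad\text{and}\qquad p^t\notin\Pi(x)\ \text{ for all }t>0.
\end{equation}
The open set $V_\omega=\{a\in\inte X_\omega:u(a)>u(x)\}$ is dense in $U_\omega(x)$: add a little money, and then move slightly toward an interior point. In particular $V$ has integrable selections. Fix one, $e^0$, and fix $\kappa\in(0,1/2]$. Put
\[
\bar m=\int m(e^0),\qquad M(a)=m(a)-m(e^0(\omega))\quad\text{for }a\in X_\omega.
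\]

\begin{lemma}\label{groups}
There are a partition $A_0,A_1,\dots$ of $\Omega$ into sets of positive measure, a measurable selection $z$ of $X$ with $u(z)>u(x)$, and an integrable selection $e$ of $V$, such that:
\begin{enumerate}[(i),leftmargin=*]
\item $e-e^0$ is a nonnegative multiple of $\iota$, with integral $\kappa(\bar m+1)\iota$;
\item $p\cdot z\le p\cdot e$;
\item $-1\le M(z)<0$ on $A_0$;
\item for $n\ge1$, $M(z)>0$ on $A_n$ and $\int_{A_n}M(z)=\bar m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_n=\kappa2^{-n}$ and
\[
\phi_n(\omega)=\sup\{M(a):a\in X_\omega,\ u(a)>u(x),\ p\cdot(a-e^0)\le t_nM(a)\}\ \ge0.
\]
If $u(a)>u(x)$, then either $p^{t_n}\cdot a>p^{t_n}\cdot e^0$, or $m(a)\le\phi_n+m(e^0)$. In the second case $p^{t_n}\cdot a\ge-|p^{t_n}|(\phi_n+m(e^0))$. Such bundles are dense in $U(x)$, so integrability of $\phi_n$ would give $p^{t_n}\in\Pi(x)$. By \eqref{boundary}, $\int\phi_n=\infty$.

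Apply Lemma~\ref{hump} with $\alpha_n=\bar m+1$ and $\delta_n=2^{-n-1}$. On $A_n$, select $z$ from the set defining $\phi_n$, with $M(z)>c$. Shrink $A_n$ until (iv) holds, and put $e=e^0+t_nM(z)\iota$ on $A_n$. The remaining set $A_0$ has measure at least $1/2$. On it, put $e=e^0$ and $z=e-r(\iota_1-p_1\iota)$, where $r(\omega)\in(0,1]$ is measurable and so small that $z\in V$.
\end{proof}

Take $e$ as the endowment, and let there be one firm, owned equally, with
\[
Y=\{y:p^\kappa\cdot y\le0,\ m(y)\le0\}.
\]
On $\hat Y$, the inequalities $y\ge-\bar e$ and $m(y)\le0$ bound the first $\ell-1$ coordinates, and $p^\kappa\cdot y\le0$ then bounds the last. So Assumption~\ref{aprod} holds. Since $e$ is interior and $0\in Y$, Assumption~\ref{asurv} holds whenever money is surely desired. We take $x^0=e$.

\begin{lemma}\label{line}
Suppose that preferences are strictly increasing in money, and that this economy has an equilibrium with allocation $f$. Then there is $t\le\kappa$ such that:
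\begin{enumerate}[(i),leftmargin=*]
\item the budget constraint is $p\cdot(a-e)\le tM(a)$;
\item $\int M(f)\le0$, with equality if $t<\kappa$;
\item for no $n\ge1$ is $M(f)\ge M(z)$ a.e.\ on $A_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equilibrium price lies in the polar of $Y$, which is the cone generated by $p^\kappa$ and $\one-\iota$. Its last coordinate is positive, so it is a positive multiple of $p^t$ for some $t\le\kappa$. Profit is zero, which gives (i). It also gives $p^\kappa\cdot y+(\kappa-t)m(y)=0$ at the equilibrium plan $y$, where both terms are nonpositive. As $\int M(f)=m(y)$, (ii) follows. Finally, $\int_{A_n}M(f)\le\int m(f)\le\bar m$ by (ii), which gives (iii).
\end{proof}

We shall repeatedly use the following consequence of Lemma~\ref{groups}(ii).
\begin{equation}\label{top}
\text{If $a\in\{e,z\}$ and $tM(a)\ge0$, then $a+r\iota$ exhausts the budget for some $r\ge0$.}
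\end{equation}

\subsection{Necessity of the Condition on Consumption Sets}

\begin{proof}[Proof that (c) implies (a) in Theorem~\ref{capacity}]
Suppose that, for some $\epsilon>0$, no integrable $\psi_\epsilon$ satisfies \eqref{sub} on $X_\omega$. Let $p_i=-1/\epsilon$ for $i\le k$ and $p_i=1$ for $i>k$. Then $p\cdot a$ has no integrable lower bound on $X_\omega$. Take the profile $u(a)=p\cdot a$ and any allocation $x$.

We check \eqref{boundary}. Suppose that $t>0$ and $p^t\cdot a\ge-\psi$ on $U(x)$, with $\psi$ integrable. Given $a\in X_\omega$ with $p\cdot a<p\cdot x$, add money until the cost is $p\cdot x$. This yields $t\,m(a)\le p\cdot x+\psi$, and so
\[
p\cdot a\ge-m(a)/\epsilon\ge-(p\cdot x+\psi)/(t\epsilon).
\]
Thus $p\cdot a$ has an integrable lower bound on all of $X_\omega$, a contradiction.

Use the data of Section~\ref{data} with $\kappa=1/2$, and the utilities
\[
v(a)=p\cdot a-\kappa\,|M(a)-M(z)|\ \text{ on }A_0,\qquad
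v(a)=p\cdot a-\kappa2^{-n}|M(a)|\ \text{ on }A_n,\ n\ge1.
\]
They are concave, strictly increasing in every good and free of externalities, and the economy is admissible. Suppose that it has an equilibrium, and let $f$ and $t$ be as in Lemma~\ref{line}. Budgets bind, and on the budget hyperplane $p\cdot a=p\cdot e+tM(a)$. So utility on this hyperplane depends only on $M(a)$.

If $t>0$, choose $n\ge1$ with $\kappa2^{-n}<t$. On $A_n$, utility is strictly increasing in $M(a)$, so \eqref{top} gives $M(f)\ge M(z)$. This contradicts Lemma~\ref{line}(iii).

If $t\le0$, utility is strictly decreasing in $M(a)$ for $M(a)\ge0$ on each $A_n$ with $n\ge1$, and for $M(a)\ge M(z)$ on $A_0$. By \eqref{top}, $M(f)\le0$ outside $A_0$, and $M(f)\le M(z)<0$ on $A_0$. This contradicts Lemma~\ref{line}(ii).
\end{proof}

\subsection{Necessity of the Condition on Preferences}

\begin{proof}[Proof that (c) implies (a) in Theorem~\ref{preference}]
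Suppose that $\Pi(x)$ is not open. Then some $p\in\Pi(x)$ satisfies \eqref{boundary}. Given $\epsilon>0$, we construct a compensable perturbation of size less than $\epsilon$ that has no equilibrium.

\emph{The data.} Let $h(a)=p\cdot a-\inf_{b\in U(x)}p\cdot b$. Then $h\ge0$ on $U(x)$, $h>0$ on $V$, and $h$ is integrable along every allocation. By density, $V$ has a measurable selection $e'$ with $h(e')<\epsilon/8$. Let $e^0=e'$ where $|e'|\le N$, and let $e^0$ equal a fixed integrable selection of $V$ elsewhere. For large $N$ we have $\int h(e^0)<\epsilon/4$. Choose $\kappa\le1/2$ with $6\kappa(\bar m+1)<\epsilon/4$, and take the data of Section~\ref{data}. Put
\[
\Theta=\kappa\ \text{ on }A_0,\qquad\Theta=\kappa2^{2-n}M(z)\ \text{ on }A_n,\ n\ge1,\qquad T=h(e)+\kappa\,m(e)+\Theta.
\]
Then $\int T\le\int h(e^0)+6\kappa(\bar m+1)<\epsilon/2$. Let $\lambda=\min\{u(e),u(z)\}-u(x)>0$, and replace $u$ by $\frac4\pi\arctan\big((u-u(x))/\lambda\big)$. We now have
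\[
u<2,\qquad u(x)=0,\qquad u(e)\ge1,\qquad u(z)\ge1.
\]

\emph{The preferences.} Let $\delta=-\int_{A_0}M(z)\in(0,1]$ and $B_n=\bigcup_{i\ge n}A_i$. For a state $s=(f,y,q)$, define
\[
\eta=0\ \text{ on }A_0,\qquad
\eta=\kappa2^{-n}\Big(\delta-\int_{B_n}m(f)\Big)^+\ \text{ on }A_n,\ n\ge1,
\]
and
\[
v(a,s)=\min\Big\{u(a),\ \frac{(h(a)+\eta\,m(a))^+}{T}\Big\}.
\]
So group $A_n$ is slightly more willing to take non-money commodities as long as the groups from $n$ onward hold few of them.

The function $v$ is measurable, quasi-concave in $a$, and jointly continuous in $(a,\eta)$. It is also strictly increasing in money. This is clear at points with $h(a)+\eta\,m(a)\ge0$. At other points $a\notin U(x)$, so $v(a,s)=u(a)<0$, while the second entry of the minimum is always nonnegative. Jointly continuous and locally nonsatiated utilities induce preferences that are continuous in the parameter for closed convergence. Since $\eta$ is weakly continuous in $f$, Assumption~\ref{apref}(C) holds. Since $\eta\in[0,\kappa]$, money is surely desired by Remark~\ref{compact}. The economy is therefore admissible.

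We verify Definition~\ref{comp} with $\tau=2T$ and $\underline x=x$. Clearly $v\le u$, and $v(e,s)\ge0=u(x)$. It remains to check that $v(a+2T\iota,s)\ge u(a)$. This is immediate if $u(a)\le0$. If $u(a)>0$, then $h(a)\ge0$, so the second entry at $a+2T\iota$ is at least $2>u(a)$. The size is $2\int T<\epsilon$.

\emph{Non-existence.} Suppose that there is an equilibrium $s$, and let $f$ and $t$ be as in Lemma~\ref{line}. Put $H=h(e)+\eta\,m(e)$, so that $0<H\le T-\Theta$. Let $a\in\{e,z\}$ satisfy $tM(a)\ge0$ and $(t+\eta)M(a)\ge0$. The bundle given by \eqref{top} has $u\ge1$ and $h+\eta\,m=H+(t+\eta)M(a)$. Optimality of $f$ and the budget constraint therefore give
\[
\big(H+(t+\eta)M(f)\big)^+\ \ge\ T\,v(f,s)\ \ge\ H+\min\{\Theta,(t+\eta)M(a)\}\ >\ 0.
\]
Hence, for every such $a$,
\begin{equation}\label{master}
(t+\eta)M(f)\ \ge\ \min\{\Theta,(t+\eta)M(a)\}.
\end{equation}
As $f$ is integrable, there is a least $n^*\ge1$ with $\int_{B_{n^*}}m(f)<\delta$. Then $\eta>0$ on $A_{n^*}$, and $\eta=0$ on $A_n$ for $n<n^*$. There are four cases.
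\begin{enumerate}[leftmargin=*]
\item $0<t\le\kappa$. On $A_1$ we have $0<t+\eta\le2\kappa$ and $\Theta=2\kappa M(z)$. By \eqref{master} with $a=z$, $M(f)\ge M(z)$ on $A_1$. This contradicts Lemma~\ref{line}(iii).
\item $t=0$. On $A_{n^*}$ we have $0<\eta\le\kappa2^{-n^*}$. Again \eqref{master} gives $M(f)\ge M(z)$ there, contradicting Lemma~\ref{line}(iii).
\item $-\kappa\le t<0$. On $A_0$ we have $0<tM(z)\le\Theta$, so \eqref{master} gives $M(f)\le M(z)$. Thus $\int_{A_0}M(f)\le-\delta$. On $A_n$ with $1\le n<n^*$, \eqref{master} with $a=e$ gives $M(f)\le0$. Finally, $\int_{B_{n^*}}M(f)<\delta$. So $\int M(f)<0$, contradicting Lemma~\ref{line}(ii).
\item $t<-\kappa$. Now $t+\eta<0$ everywhere. So \eqref{master} with $a=e$ gives $M(f)\le0$ a.e., and with $a=z$ it gives $M(f)<0$ on $A_0$. This contradicts Lemma~\ref{line}(ii).\qedhere
\end{enumerate}
\end{proof}

\end{document}
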